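\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calR}{\mathcal R}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{Edge Mappings of Graphs and Subgraph Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edge mappings are a graph version of the set mappings of Erd\H{o}s and Hajnal. Let $g_0(G)$ be the least $N$ for which, whenever each edge of $K_N$ is mapped to an edge disjoint from it, some copy of $G$ contains the image of none of its edges. Yang recently proved that $g_0(G)=O(n+m^{3/4})$ for graphs with $n$ vertices and $m$ edges. We strengthen this to $g_0(G)=O(n+\rho(G))$, where $\rho(G)$ is the maximum of $e(H)/\sqrt{v(H)}$ over the subgraphs $H$ of $G$. This determines $g_0(G)$ for every graph within a factor $O(\sqrt{\log n})$. We then show that both ends of this range occur. Every complete multipartite graph has $g_0(G)=\Theta(n+m/\sqrt n)$. In contrast, $g_0(G)=\Theta(n+m/\sqrt{n\log n})$ for all regular triangle-free graphs of degree at most $n^{1-\varepsilon}$, and with high probability for $G(n,p)$ whenever $p\le1/2$.
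\end{abstract}

\section{Introduction}

In 1958, Erd\H{o}s and Hajnal~\cite{EH} considered mappings that assign to each $k$-subset of $[N]$ a set of $\ell$ other points. They asked how large a set one can always find that avoids the images of all its $k$-subsets. Spencer~\cite{Spencer} showed that size $\Omega(N^{1/k})$ can be guaranteed. Matching constructions were given by F\"uredi~\cite{Furedi} for $k=2$ and by Conlon, Fox and Sudakov~\cite{CFS} for $\ell\ge(k-1)!$.

The corresponding questions for graphs go back to Alon and Caro~\cite{AC} and Caro~\cite{Caro}, and were developed by Caro, Patk\'os, Tuza and Vizer~\cite{CPTV}. Write $\calF_{N,0}$ for the set of all $f:E(K_N)\to E(K_N)$ with $f(e)\cap e=\varnothing$ for each $e$. A subgraph of $K_N$ is \emph{$f$-free} if it never contains both $e$ and $f(e)$. Throughout, $G$ has $n\ge2$ vertices and $m$ edges, and $g_0(G)$ is the least $N\ge\max\{n,4\}$ such that $K_N$ has an $f$-free copy of $G$ for all $f\in\calF_{N,0}$.

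It follows from~\cite{CFS} that $g_0(K_n)=\Theta(n^{3/2})$. For general graphs, Gishboliner, Jin and Sudakov~\cite{GJS} showed that $g_0(G)=O(n+\sqrt{\Delta(G)m})$ and
\begin{equation}\label{eq:GJS}
g_0(G)=\Omega\left(n+\frac{m}{\sqrt{n\log n}}\right).
\end{equation}
They conjectured that $g_0(G)=O(n+m/\sqrt n)$. Yang~\cite{Yang} refuted this with sparse graphs containing a large clique, and obtained the following bound.

\begin{theorem}[\textbf{Yang}~\cite{Yang}]\label{thm:yang}
If $G$ has no isolated vertices, then $g_0(G)=O(n+m^{3/4})$.
\end{theorem}

Yang also showed that this order is attained by some graph for each feasible pair $(n,m)$. For a given graph, however, it can be too large by a power of $n$. Our main result removes this loss. Define
\[
\rho(G)=\max_{H\subseteq G,\ v(H)\ge1}\frac{e(H)}{\sqrt{v(H)}}.
\]

\begin{theorem}\label{thm:upper}
Every graph $G$ satisfies $g_0(G)=O(n+\rho(G))$.
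\end{theorem}

Thus the conjecture of Gishboliner, Jin and Sudakov becomes true once $m/\sqrt n$ is maximized over subgraphs. Since $e(H)\le v(H)^2$ and $e(H)\le\Delta(G)v(H)$, we have $\rho(G)\le m^{3/4}$ and $\rho(G)\le\sqrt{\Delta(G)m}$. Hence Theorem~\ref{thm:upper} contains both earlier upper bounds. For $K_{\sqrt n,n}$, for example, they give $O(n^{9/8})$ and $O(n^{5/4})$, whereas Theorem~\ref{thm:upper} gives $O(n)$. Applying \eqref{eq:GJS} to a subgraph attaining $\rho(G)$ shows that the new bound is nearly sharp for every graph.

\begin{corollary}\label{cor:all}
There are absolute constants $c,C>0$ such that every graph $G$ satisfies
\[
c\left(n+\frac{\rho(G)}{\sqrt{\log n}}\right)\le g_0(G)\le C\bigl(n+\rho(G)\bigr).
\]
\end{corollary}

It is natural to ask whether one of these two bounds is always the true order. We show that neither is, by determining $g_0$ up to a constant factor for several large classes. First, the upper bound is attained by all complete multipartite graphs. This extends the result of~\cite{CFS} on cliques.

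\begin{theorem}\label{thm:lower}
Every complete multipartite graph $G$ satisfies $g_0(G)=\Theta(n+m/\sqrt n)$, with absolute implied constants. In particular, $g_0(K_{a,b})=\Theta(b+a\sqrt b)$ for all $1\le a\le b$.
\end{theorem}

Second, a logarithmic factor can be gained for sparse graphs with sparse neighborhoods. The condition on neighborhoods is the one in the coloring theorem of Alon, Krivelevich and Sudakov~\cite{AKS}.

\begin{theorem}\label{thm:sparse}
Let $G$ have maximum degree at most $\Delta$, and let $2\le t\le n/\Delta$. If every neighborhood in $G$ spans at most $\Delta^2/t$ edges, then
\[
g_0(G)=O\left(n+\Delta\sqrt{\frac n{\log t}}\right).
\]
\end{theorem}

With \eqref{eq:GJS}, this gives $g_0(G)=\Theta_\varepsilon(n+d\sqrt{n/\log n})$ for every $d$-regular triangle-free graph with $d\le n^{1-\varepsilon}$. The same order holds for random graphs, including dense ones.

\begin{theorem}\label{thm:random}
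For every $p=p(n)\le1/2$, with high probability
\[
g_0(G(n,p))=\Theta\left(n+\frac{pn^{3/2}}{\sqrt{\log n}}\right),
\]
with absolute implied constants.
\end{theorem}

We do not obtain a formula that is accurate to a constant factor for all graphs. Our results show that the orders of $n$, $m$ and $\rho(G)$ do not suffice for one. They agree for $K_{n/2,n/2}$ and $G(n,1/2)$, while $g_0$ has order $n^{3/2}$ for the first graph and $n^{3/2}/\sqrt{\log n}$ for the second.

Section~\ref{sec:aux} collects the notation and two elementary facts. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorems~\ref{thm:sparse} and~\ref{thm:random} in Sections~\ref{sec:sparse} and~\ref{sec:random}. Logarithms are natural.

\section{Auxiliary Lemmas}\label{sec:aux}

We begin with two monotonicity properties, which will be used without further comment. The first appears in~\cite{Yang}.

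\begin{proposition}
If $H\subseteq G$, then $g_0(H)\le g_0(G)$. If $N\ge4$ and some $f\in\calF_{N,0}$ admits no $f$-free copy of $G$, then $g_0(G)>N$.
\end{proposition}

\begin{proof}[\bf Proof]
Subgraphs of $f$-free graphs are $f$-free, which gives the first statement. For the second, let $4\le N'\le N$. Restrict $f$ to $E(K_{N'})$, and replace each value $f(e)\notin E(K_{N'})$ by any edge of $K_{N'}$ disjoint from $e$. A free copy of $G$ for the new mapping would also be $f$-free.
\end{proof}

Fix $f\in\calF_{N,0}$. Two pairs $e,e'$ \emph{conflict} if $f(e)=e'$ or $f(e')=e$. We then call $\{e,e'\}$ a \emph{conflict}; it has four distinct vertices. For a map $\phi$ from $S\subseteq V(G)$ to $[N]$ we write $\phi_u=\phi(u)$. We call $\phi$ \emph{free} if it is injective and no two edges of $G[S]$ have conflicting images. A free map on $V(G)$ gives an $f$-free copy of $G$.

As in~\cite{GJS,Yang}, let $X$ be the set of vertices that lie in $f(e)$ for at most $2N$ edges $e$, and put $M=|X|$. For $x,y,z,w\in X$, let $\kappa(x,y,z,w)=1$ if $xy$ and $zw$ are conflicting pairs, and let it be $0$ otherwise. Thus
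\[
\kappa(x,y,z,w)=\kappa(y,x,z,w)=\kappa(z,w,x,y).
\]
A star denotes summation of an argument over $X$. For instance, $\kappa(x,*,z,*)=\sum_{y,w\in X}\kappa(x,y,z,w)$, which is a symmetric form of the quantity $b_f(x,z)$ in~\cite{Yang}.

\begin{lemma}\label{lem:host}
We have $M\ge N/2$, and $\kappa(x,*,*,*)\le12M$ for all $x\in X$. The same bound holds with $x$ in any other position.
\end{lemma}

\begin{proof}[\bf Proof]
There are fewer than $N^2$ incidences $x\in f(e)$, so fewer than $N/2$ vertices lie outside $X$. Each $x\in X$ lies in at most $N+2N\le6M$ conflicts, and each conflict contributes at most $2$ to $\kappa(x,*,*,*)$. The last statement follows by symmetry.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

We embed $G$ randomly, one vertex at a time. Vertices of very large degree come first, as in~\cite{GJS,Yang}, and the others follow in a degeneracy order. We bound the number of forbidden positions through its high moments, in the manner of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}. Two extra restrictions on the embedding keep these moments small.

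\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Let $N\ge200(n+\rho(G))$ exceed a sufficiently large absolute constant, and fix $f\in\calF_{N,0}$. Then $n,\rho(G)\le M/100$ and $m\le\rho(G)\sqrt n\le M^{3/2}/1000$. Hence the set $A=\{v:d_G(v)>M^{0.9}\}$ has size at most $M^{0.6}$.

Choose $v_n,v_{n-1},\ldots,v_{|A|+1}$ in turn, letting $v_j$ have the least degree in $G_j=G-\{v_{j+1},\ldots,v_n\}$ among the vertices outside $A$. List $A$ as $v_1,\ldots,v_{|A|}$. For every $j$, let $d_j$ be the degree of $v_j$ in $G_j=G[v_1,\ldots,v_j]$. Then
\begin{equation}\label{eq:order}
e(G_j)\le\frac{M\sqrt j}{100},\qquad d_j\le\frac{M}{25\sqrt j},\qquad d_j\le M^{2/3}.
\end{equation}
The first bound follows from the definition of $\rho(G)$. For the second, use $d_j\le4e(G_j)/j$ if $j\ge2|A|$, and $d_j\sqrt j\le j^{3/2}\le3M^{0.9}$ otherwise. The third follows from the second and $d_j\le j$.

Call an injection $\psi:D\to X$, where $D\subseteq V(G)$, \emph{admissible} if
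\begin{enumerate}[label=(\alph*)]
\item $\kappa(*,*,\psi_a,\psi_b)\le M^{0.8}$ for every edge $ab$ of $G[D]$;
\item $\kappa(\psi_u,*,\psi_a,*)\le M^{0.8}$ for all $u\in D$ and $a\in A\cap D$.
\end{enumerate}
Restrictions of admissible maps are admissible. At step $j$, we have a free admissible map $\phi$ on $\{v_1,\ldots,v_{j-1}\}$. Consider the vertices $y\in X$ such that setting $\phi(v_j)=y$ keeps $\phi$ free and admissible. If there are fewer than $M/2$ of them, the process fails. Otherwise we choose one uniformly at random. For any $\psi:D\to X$, the probability that the process embeds $D$ according to $\psi$ is at most $(2/M)^{|D|}$, and it is zero unless $\psi$ is admissible.

Fix $j$. Since $A$ comes first, condition (b) has to be checked at step $j$ only against earlier vertices of $A$. By Lemma~\ref{lem:host}, admissibility therefore excludes at most
\[
n+12M^{0.2}(d_j+|A|)\le M/4
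\]
positions. Let $\mathcal T$ be the set of triples $\tau=(u,a,b)$ of distinct vertices of $G_{j-1}$ with $uv_j,ab\in E(G)$, and write $\kappa_\tau(\psi)=\kappa(\psi_u,*,\psi_a,\psi_b)$. Put $W=\sum_{\tau\in\mathcal T}\kappa_\tau(\phi)$ if step $j$ is reached, and $W=0$ otherwise. At most $W$ positions create a conflict, so failure at step $j$ implies $W>M/4$.

Let $k=\lceil\log M\rceil$. For $0\le r\le k$, define
\[
\Sigma_r=\sum_{\tau_1,\ldots,\tau_r\in\mathcal T}\ \sum_\psi\left(\frac2M\right)^{|D|}\prod_{i=1}^r\kappa_{\tau_i}(\psi),
\]
where $D$ is the set of vertices in $\tau_1,\ldots,\tau_r$ and $\psi$ runs over the admissible maps on $D$. Then $\Sigma_0=1$ and $\EE W^k\le\Sigma_k$. To compare $\Sigma_{r+1}$ with $\Sigma_r$, fix $D$ of size $s\le3k$ and an admissible map $\psi$ on $D$. We bound
\begin{equation}\label{eq:ext}
\sum_{\tau\in\mathcal T}M^{-|\tau\setminus D|}\sum_{\psi'}\kappa_\tau(\psi'),
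\end{equation}
where $\psi'$ runs over the admissible extensions of $\psi$ to $D\cup\tau$. There are four kinds of triples $\tau=(u,a,b)$.

\head{Case 1.} $\tau\cap D=\varnothing$. Each triple contributes at most $M^{-3}\cdot12M^2$. By \eqref{eq:order}, we have $|\mathcal T|\le2d_je(G_j)\le M^2/1250$. The total is at most $M/100$.

\head{Case 2.} $|\tau\cap D|=1$. Each triple contributes at most $M^{-2}\cdot12M$. There are at most $2se(G_j)+2sjd_j\le sM^{3/2}$ such triples, so the total is at most $12s\sqrt M$.

\head{Case 3.} $\tau\cap D$ is $\{u,a\}$ or $\{u,b\}$. By symmetry, consider the first possibility. For fixed $u$ and $a$, the sum over $b$ is at most $d_G(a)\kappa(\psi_u,*,\psi_a,*)/M$. This is at most $M^{0.8}$ if $a\in A$, by (b), and at most $12M^{0.9}$ if $a\notin A$, by Lemma~\ref{lem:host}. The total is at most $24s^2M^{0.9}$.

\head{Case 4.} $a,b\in D$. By (a), a triple contributes at most $M^{-0.2}$ if $u\notin D$, and at most $M^{0.8}$ if $u\in D$. The total is at most $(s^2+s^3)M^{0.8}$.

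\medskip
Thus \eqref{eq:ext} is at most $M/100+O(k^3M^{0.9})\le M/96$. As $2^{|\tau\setminus D|}\le8$, we get $\Sigma_{r+1}\le(M/12)\Sigma_r$. Markov's inequality now gives
\[
\PP(W>M/4)\le\frac{(M/12)^k}{(M/4)^k}=3^{-k}\le\frac1M.
\]
Summing over $j$, the process fails with probability at most $n/M<1$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

Our starting point is the grid construction of Conlon, Fox and Sudakov~\cite{CFS}, which exploits the fact that most points of a large set share a line with other points of the set. For a bipartite graph, the pigeonhole principle gives no link between the two classes. We create such links at random between short segments. Segments of all dyadic lengths are used, so that each class can be treated at a scale where it is cheap to describe.

\begin{lemma}\label{lem:grid}
There is an absolute constant $C$ with the following property. If $p\ge q\ge2$ are powers of $2$ and $t\ge Cp$ is an integer, then $g_0(K_{100tq,\,100tp})>tpq$.
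\end{lemma}

\begin{proof}[\bf Proof]
We take $C$, and hence $t$, sufficiently large. Put $a=100tq$, $b=100tp$ and $q=2^k$. The host vertex set is $V=[t]\times[p]\times[q]$, of size $N=tpq\le t^3$. The sets $\{r\}\times[p]\times[q]$ are called \emph{planes}.

Let $\ell_0=p$, and $\ell_i=2^{1-i}q$ for $1\le i\le k+1$. Let $\calR_i$ be the partition of $V$ into segments of $\ell_i$ consecutive points, parallel to the second axis for even $i$ and to the third axis for odd $i$. Then $|\calR_0|=tq$ and $|\calR_{i+1}|=2^itp$, and $\calR_{k+1}$ consists of singletons. For $0\le i\le k$, each plane splits into rectangles, called \emph{$i$-tiles}, each of which is a union of $\ell_{i+1}$ segments of $\calR_i$ and also of $\ell_i$ segments of $\calR_{i+1}$. Within a tile, each segment of the first kind meets each segment of the second kind in exactly one point.

Put $T=\lceil t^{1/4}\rceil$ and $w_i=1/((i+1)(i+2))$ for $0\le i\le k$. Note that $\sum_iw_i\le1$ and $w_i=\Omega(\log^{-2}t)$. We construct $f$ in three steps.

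\head{Step 1.} We give labels $(i,j)\in\{0,\ldots,k\}^2$ to some ordered pairs $(r,s)$ of distinct planes, never to both $(r,s)$ and $(s,r)$. We require that
\begin{equation}\label{eq:label}
\sum_{(r,s)\text{ with label }(i,j)}\alpha_r\beta_s\ge\frac{w_iw_j}8
\end{equation}
for all $i,j$ and all probability vectors $\alpha,\beta$ on $[t]$ with entries at most $1/T$.

Such a labeling exists by the standard argument for two-source extractors; see Chor and Goldreich~\cite{CG}. Independently for each unordered pair, choose at most one combination of an orientation and a label, where each combination with label $(i,j)$ has probability $w_iw_j/2$. For $T$-sets $I,J\subseteq[t]$, the number of pairs in $I\times J$ with label $(i,j)$ is a sum of independent indicators with mean at least $w_iw_jT^2/4$. By Chernoff's bound, it is below $w_iw_jT^2/8$ with probability at most $\exp(-w_iw_jT^2/32)$. A union bound over the at most $(k+1)^2t^{2T}$ choices gives a labeling satisfying \eqref{eq:label} for uniform distributions on $T$-sets. All the vectors in question are convex combinations of these, so \eqref{eq:label} holds in general. Fix this labeling.

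\head{Step 2.} Declare each pair of points \emph{special} with probability $t^{-1/4}$. For a special pair, name its ends $x,y$ in random order, and choose $x'$ uniformly in the plane of $x$ and $y'$ uniformly in $V$. If the four points are distinct, put $f(xy)=x'y'$.

\head{Step 3.} For each pair $(r,s)$ with label $(i,j)$, each $i$-tile $Q$ in plane $r$ and each $j$-tile $Q'$ in plane $s$, choose uniformly a segment $R\in\calR_{i+1}$ in $Q$ and a segment $R'\in\calR_{j+1}$ in $Q'$. Call $(R,R')$ an \emph{$(i,j)$-link}. For every nonspecial pair $xy$ with $x\in Q\setminus R$ and $y\in Q'\setminus R'$, put $f(xy)=x'y'$. Here $x'$ is the point of $R$ on the $\calR_i$-segment through $x$, and $y'$ is the point of $R'$ on the $\calR_j$-segment through $y$.

\medskip
All choices in Steps 2 and 3 are independent. No pair receives two values, and each value is disjoint from its pair. Extend $f$ arbitrarily to a member of $\calF_{N,0}$.

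Call $A\subseteq V$ \emph{concentrated} if at least half of its points lie in planes containing more than $|A|/\sqrt t$ points of $A$. Call a family of segments \emph{scattered} if no plane contains more than a $1/T$ fraction of them. We claim that the following hold with probability $1-o(1)$ as $t\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item The special pairs contain no $K_{25,25}$.
\item No copy of $K_{a,b}$ with a concentrated class is $f$-free.
\item For $0\le i\le k$ and $1\le j\le k$, and any scattered families $\mathcal A\subseteq\calR_{i+1}$ and $\mathcal B\subseteq\calR_{j+1}$ of sizes $\lceil w_itq\rceil$ and $\lceil w_jtp\rceil$, there is an $(i,j)$-link in $\mathcal A\times\mathcal B$.
\end{enumerate}

Property (i) fails with probability at most $N^{50}t^{-625/4}=o(1)$.

For (ii), fix the classes $A,B$, in either order, with $A$ concentrated. There are at least $ab/2$ pairs $xy$ with $y\in B$ and with $x\in A$ in a plane containing more than $|A|/\sqrt t$ points of $A$. Independently, each is mapped in Step 2 to an edge between $A$ and $B$ with probability at least
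\[
\frac{t^{-1/4}}2\cdot\frac{|A|}{2\sqrt t\,pq}\cdot\frac{|B|}{2N}.
\]
These probabilities sum to at least $a^2b^2/(16t^{7/4}p^2q^2)\ge t^{9/4}$. The copy is therefore $f$-free with probability at most $\exp(-t^{9/4})$. There are at most $2N^{a+b}\le2\exp(600t^2\log t)$ choices of $(A,B)$, and (ii) follows.

For (iii), fix $i,j,\mathcal A,\mathcal B$. By \eqref{eq:label}, together with $\ell_i\le2^{1-i}p$ and $\ell_j=2^{1-j}q$, the expected number of $(i,j)$-links in $\mathcal A\times\mathcal B$ is at least
\[
\frac{w_iw_j|\mathcal A||\mathcal B|}{8\ell_i\ell_j}\ge2^{i+j-5}w_i^2w_j^2t^2\ge c(i+j+2)t^2,
\]
where $c>0$ is absolute. By independence, there is no such link with probability at most $\exp(-c(i+j+2)t^2)$. Both families have size at most $tp$, so they can be chosen in at most $(e2^i)^{tp}(e2^j)^{tp}\le\exp((i+j+2)tp)$ ways. If $C\ge2/c$, then (iii) fails with probability at most $\sum_{i,j}\exp(-c(i+j+2)t^2/2)=o(1)$.

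Fix $f$ satisfying (i)--(iii), and suppose that $A,B$ are the classes of an $f$-free $K_{a,b}$, with $|A|=a$. By (ii), there is $A_0\subseteq A$ with $|A_0|\ge a/2$ and at most $a/\sqrt t$ points in each plane. Call a point of $A_0$ \emph{$i$-crowded} if its $\calR_i$-segment contains at least $26$ points of $A_0$. At most $25|\calR_0|=a/4$ points are not $0$-crowded, and no point is $(k+1)$-crowded. Hence, for some $0\le i\le k$, at least $w_ia/4=25w_itq$ points are $i$-crowded but not $(i+1)$-crowded.

A segment of $\calR_{i+1}$ contains at most $25$ of these points. So there is a family $\mathcal A\subseteq\calR_{i+1}$ of $\lceil w_itq\rceil$ segments, each containing an $i$-crowded point. It is scattered, since $a/\sqrt t\le w_itq/T$ for large $t$. The same argument applies to $B$, starting from $\calR_1$ because $25|\calR_1|=b/4$. It gives an index $1\le j\le k$ and a scattered family $\mathcal B\subseteq\calR_{j+1}$ of size $\lceil w_jtp\rceil$.

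By (iii), there is an $(i,j)$-link $(R,R')\in\mathcal A\times\mathcal B$. Take an $i$-crowded point $x'\in R\cap A$ and a $j$-crowded point $y'\in R'\cap B$. There are $25$ other points $x\in A$ on the $\calR_i$-segment of $x'$, and $25$ other points $y\in B$ on the $\calR_j$-segment of $y'$. By (i), one of these pairs $xy$ is not special. Then $f(xy)=x'y'$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
We first show that $g_0(K_{a,b})=\Omega(a\sqrt b)$ for $a\le b$. Let $t=\lceil\sqrt{Cb}\rceil$, with $C$ from Lemma~\ref{lem:grid}. If $a<200t$, then $a\sqrt b=O(b)$, and $g_0(K_{a,b})\ge b$ suffices. Otherwise, let $q$ and $p$ be the largest powers of $2$ with $100tq\le a$ and $100tp\le b$. Then $2\le q\le p\le t/C$, so
\[
g_0(K_{a,b})>tpq\ge\frac{ab}{200^2t}=\Omega(a\sqrt b).
\]

Now let $G$ be complete multipartite with $m\ge1$. Splitting its parts randomly into two groups shows that $G$ contains some $K_{a,b}$ with $a\le b$ and $ab\ge m/2$. Since $a\sqrt b\ge m/(2\sqrt n)$ and $g_0(G)\ge n$, the lower bound follows.

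For the upper bound, let $s$ be the number of vertices outside a largest part. The minimum degree is $s$, so $m\ge ns/2$. These $s$ vertices meet every edge, so $\rho(G)\le s\sqrt n\le2m/\sqrt n$. Theorem~\ref{thm:upper} completes the proof.
\end{proof}

\section{Locally Sparse Graphs}\label{sec:sparse}

We prove Theorem~\ref{thm:sparse} by counting weighted partial embeddings. Inductive counting of this kind is due to Rosenfeld~\cite{Ros}. Hurley and Pirot~\cite{HP} combined it with resampling a neighborhood in order to color locally sparse graphs. Our weights penalize incomplete conflicts at several levels, as those of Verstraete and Wilson~\cite{VW} do for independent sets in hypergraphs.

Since $\rho(G)\le\Delta\sqrt n$, Theorem~\ref{thm:upper} allows us to assume that $\Delta\ge\sqrt n$ and that $t$ is sufficiently large. In particular, $t\le n/\Delta\le\Delta$. Put
\[
K=\frac{\log t}{10},\qquad\beta=100,\qquad N=\left\lceil2\cdot10^4\left(n+\Delta\sqrt{n/K}\right)\right\rceil,
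\]
and fix $f\in\calF_{N,0}$. Then $M\ge10n$ and $\lambda:=\Delta^2n/M^2\le10^{-8}K$.

The table defines functions of a map $\phi:V(G)\to X$, which we call \emph{terms}. The \emph{support} of a term is the set of vertices of $G$ occurring in it. The last column bounds the mean $\overline F$ of a term $F$ under a uniformly random map, and follows from Lemma~\ref{lem:host}.
\begin{center}
\small
\begin{tabular}{clll}
\toprule
Type&One term for each&Value&Mean at most\\
\midrule
1&pair $\{u,w\}$&$\beta^2\Delta^2M^{-2}\kappa(\phi_u,*,\phi_w,*)$&$12\beta^2\lambda/n$\\
2&edge $ab$&$\beta^2\Delta nM^{-2}\kappa(*,*,\phi_a,\phi_b)$&$12\beta^2\lambda/\Delta$\\
3&edge $ab$ and vertex $u\notin ab$&$\beta\Delta M^{-1}\kappa(\phi_u,*,\phi_a,\phi_b)$&$12\beta\lambda/(\Delta n)$\\
4&pair $\{u,w\}$&$\mathbf 1[\phi_u=\phi_w]$&$1/n$\\
5&pair of disjoint edges $ab,cd$&$\kappa(\phi_a,\phi_b,\phi_c,\phi_d)$&$12\lambda/(\Delta^2n)$\\
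\bottomrule
\end{tabular}
\end{center}
A term $F$ of type 1, 2 or 3 is \emph{soft} and has \emph{factor} $e^{-F}$. A term of type 4 or 5 is \emph{hard} and has factor $1-F$. All factors lie in $[0,1]$. For $\phi:S\to X$, let $\omega(\phi)$ be the product of the factors of all terms supported in $S$. Thus $\omega(\phi)>0$ exactly when $\phi$ is free. Put $Z(S)=\sum_{\phi:S\to X}\omega(\phi)$, so that $Z(\varnothing)=1$.

\begin{lemma}\label{lem:count}
For all $S\subseteq V(G)$ and $v\in V(G)\setminus S$, we have $Z(S\cup\{v\})\ge e^{-K}MZ(S)$.
\end{lemma}

\begin{proof}[\bf Proof]
We use induction on $|S|$, and consider only terms supported in $S\cup\{v\}$. Let $R=N_G(v)\cap S$. Call a term \emph{local} if its support has at least two vertices in $R\cup\{v\}$. This set spans at most $\Delta^2/t+\Delta\le2\Delta^2/t$ edges. Hence the numbers of local terms of the five types are, respectively,
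\[
O(\Delta^2),\quad O(\Delta^2/t),\quad O(n\Delta^2/t+\Delta^3),\quad O(\Delta^2),\quad O(n\Delta^3/t+\Delta^4).
\]
Since $\Delta/n\le1/t$, the table gives
\begin{equation}\label{eq:local}
\sum_{F\text{ local}}\overline F=O(K\Delta/t).
\end{equation}

\head{Step 1. Consequences of the induction hypothesis.}
For $S'\subseteq S$, let $\mu_{S'}$ be the distribution on maps $S'\to X$ with probabilities $\omega(\cdot)/Z(S')$. Restricting a map cannot decrease its weight. Therefore, for $I\subseteq S'$ and $\eta:I\to X$,
\begin{equation}\label{eq:spread}
\mu_{S'}(\phi|_I=\eta)\le\frac{Z(S'\setminus I)}{Z(S')}\le\left(\frac{e^K}M\right)^{|I|}.
\end{equation}
Choose $\phi$ according to $\mu_S$. For $u\in S$, let $H_u$ be the sum of the soft terms whose support lies in $S$ and contains $u$. As $\omega(\phi)e^{H_u}\le\omega(\phi|_{S\setminus\{u\}})$, we have
\begin{equation}\label{eq:energy}
\EE e^{H_u}\le\frac{MZ(S\setminus\{u\})}{Z(S)}\le e^K,\qquad\text{and so}\qquad\EE H_u\le K.
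\end{equation}

\head{Step 2. A random extension.}
For $x\in X$, let $T_x$ be the set of $z\in X$ such that $xz$ conflicts with the image of an edge of $G[S\setminus R]$. Put $\gamma(x)=|T_x|/M$. Note that $z\in T_x$ if and only if $x\in T_z$.

For $u\in R$, consider the terms whose support contains $u$ and lies in $(S\setminus R)\cup\{u\}$. Let $\omega_u(x)$ be the product of their factors when $u$ is placed at $x$ and $S\setminus R$ is placed by $\phi$. The terms of type 3 show that
\begin{equation}\label{eq:gamma}
\omega_u(x)\le e^{-\beta\Delta\gamma(x)}\qquad\text{and}\qquad H_u\ge\beta\Delta\gamma(\phi_u).
\end{equation}
Call $u$ \emph{flexible} if $\sum_x\omega_u(x)\ge e^{-2K}M$. Let $\pi_u$ be the distribution on $X$ proportional to $\omega_u$ if $u$ is flexible, and the uniform distribution otherwise. In both cases $\pi_u(x)\le e^{2K}/M$. The objects $T_x$, $\omega_u$ and $\pi_u$ depend only on $\phi|_{S\setminus R}$. Since $\omega(\phi)\le\omega(\phi|_{S\setminus\{u\}})\,\omega_u(\phi_u)$, we have
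\begin{equation}\label{eq:flex}
\PP(u\text{ is not flexible})\le\frac{e^{-2K}MZ(S\setminus\{u\})}{Z(S)}\le e^{-K}.
\end{equation}

Given $\phi$, choose independently a uniform $y\in X$ and, for each $u\in R$, a point $\xi_u$ with distribution $\pi_u$. Let $J$ be the set of flexible $u\in R$ with $\phi_u\in T_y$. Define $\phi':S\cup\{v\}\to X$ by $\phi'_v=y$, by $\phi'_u=\xi_u$ for $u\in J$, and by $\phi'_u=\phi_u$ otherwise.

\head{Step 3. Four likely events.}
Let $h$ be the sum of the soft terms whose support contains $v$, evaluated with $v$ at $y$ and $S$ placed by $\phi$. Let $\Lambda=\sum_{u\text{ flexible}}\pi_u(T_y)$. We show that the following hold together with probability at least $1/2$.
\begin{enumerate}[label=(\alph*)]
\item $h\le0.3K$, $\Lambda\le0.2K$, $\gamma(y)\le K/\Delta$ and $y\notin\phi(S)$.
\item Every $u\in R$ with $\phi_u\in T_y$ is flexible.
\item $\kappa(y,\phi_u,\phi_a,\phi_b)=0$ for all $u\in R$ and all edges $ab$ of $G[S\setminus\{u\}]$ meeting $R$.
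\item The local terms whose support meets $J$ have total value less than $1$ at $\phi'$.
\end{enumerate}

For (a), average $h$ over $y$. By Lemma~\ref{lem:host}, types 1 and 2 contribute at most $24\beta^2\lambda$. The type 3 term with edge $ab$ and vertex $v$ averages to $1/(\beta n)$ times the type 2 term of $ab$. The type 3 term with edge $av$ and vertex $u$ averages to $1/(\beta\Delta)$ times the type 1 term of $\{u,a\}$. By \eqref{eq:energy},
\[
\EE h\le24\beta^2\lambda+\frac1{\beta n}\sum_{a\in S}\EE H_a+\frac1{\beta\Delta}\sum_{a\in R}\EE H_a\le0.03K.
\]
For flexible $u$, \eqref{eq:gamma} gives $\sum_x\pi_u(x)e^{\beta\Delta\gamma(x)}\le e^{2K}$. By Jensen's inequality, the average of $\pi_u(T_y)$ over $y$ is $\sum_x\pi_u(x)\gamma(x)\le2K/(\beta\Delta)$. Thus $\EE\Lambda\le0.02K$. Also,
\[
\EE\gamma(y)\le\frac1{M^2}\,\EE\sum_{ab\in E(G[S])}\kappa(*,*,\phi_a,\phi_b)\le\frac1{\beta^2\Delta n}\sum_{a\in S}\EE H_a\le\frac K{\beta^2\Delta}.
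\]
Markov's inequality and $n/M\le0.1$ show that (a) fails with probability at most $0.31$.

For (b), note that $\PP(\phi_u\in T_y\mid\phi)=\gamma(\phi_u)\le H_u/(\beta\Delta)$ and $H_u\le2K+e^{H_u-2K}$. By \eqref{eq:energy} and \eqref{eq:flex}, the probability that (b) fails is at most
\[
\frac1{\beta\Delta}\sum_{u\in R}\EE\bigl(H_u\mathbf 1[u\text{ is not flexible}]\bigr)\le(2K+1)e^{-K}.
\]

By \eqref{eq:spread}, property (c) fails with probability at most $\Delta^3e^{3K}\cdot12/M^2=O(Ke^{3K}/t)$.

For (d), fix a local term $F$ and a vertex $u\in R$ in its support. Place $u$ at $\xi_u$, place $v$ at $y$, and place $S\setminus R$ by $\phi$. Let $F^*$ be the sum of the at most eight values of $F$ obtained by placing each other vertex $w\in R$ of the support at either $\phi_w$ or $\xi_w$. If $u\in J$, then $F(\phi')\le F^*$. Neither $F^*$ nor $T_y$ involves $\phi_u$. Summing over $\phi_u$ first, we obtain
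\[
\EE\bigl(F^*\mathbf 1[\phi_u\in T_y,\ \gamma(y)\le K/\Delta]\bigr)
\le\frac{Z(S\setminus\{u\})}{Z(S)}\cdot\frac{KM}\Delta\cdot\EE'F^*
\le\frac{Ke^K}\Delta\cdot8e^{8K}\overline F.
\]
Here $\EE'$ refers to the experiment in which $\phi$ has distribution $\mu_{S\setminus\{u\}}$. The last inequality uses \eqref{eq:spread} and $\pi_w(x)\le e^{2K}/M$. Sum over $F$ and $u$ and apply \eqref{eq:local}. By Markov's inequality, the probability that (a) holds and (d) fails is $O(K^2e^{9K}/t)$. Since $t=e^{10K}$ is large, the four failure probabilities sum to less than $1/2$.

\head{Step 4. Comparing weights.}
Suppose that (a)--(d) hold. We divide the terms into four groups according to their supports.
\begin{itemize}
\item Terms avoiding $J\cup\{v\}$ have the same factors at $\phi$ and $\phi'$.
\item Nonlocal terms meeting $J$ contribute $\prod_{u\in J}\omega_u(\phi_u)$ to $\omega(\phi)$ and $\prod_{u\in J}\omega_u(\phi'_u)$ to $\omega(\phi')$.
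\item Local terms meeting $J$ contribute at most $1$ to $\omega(\phi)$. By (d), the hard ones vanish at $\phi'$, and this group contributes at least $e^{-1}$ to $\omega(\phi')$.
\item Terms containing $v$ and avoiding $J$ occur only in $\omega(\phi')$. The soft ones contribute at least $e^{-h}$. Those of type 4 vanish by (a). A term of type 5 has edges $vu$ and $ab$ with $u\in R\setminus J$. It vanishes by (c) if $ab$ meets $R$, and otherwise because $\phi_u\notin T_y$ by (b).
\end{itemize}
It follows that
\begin{equation}\label{eq:switch}
\omega(\phi)\prod_{u\in J}\pi_u(\phi'_u)\le e^{1+0.3K}\omega(\phi')\prod_{u\in J}\pi_u(\phi_u).
\end{equation}
The left side, divided by $MZ(S)$, is the probability of the outcome $(\phi,\phi')$. The map $\phi'$ determines $y$, $T_y$, the flexible vertices, the distributions $\pi_u$ and $\Lambda$. Given $\phi'$, the map $\phi$ is determined by $J$ and the values $\phi_u\in T_y$ for $u\in J$. The sum of $\prod_{u\in J}\pi_u(\phi_u)$ over these choices is at most $\prod_{u\text{ flexible}}(1+\pi_u(T_y))\le e^\Lambda$. Summing \eqref{eq:switch} over the outcomes satisfying (a)--(d) therefore gives
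\[
\tfrac12MZ(S)\le e^{1+K/2}Z(S\cup\{v\}).
\]
As $K$ is large, this completes the induction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sparse}]
Lemma~\ref{lem:count} gives $Z(V(G))\ge(e^{-K}M)^n>0$. Hence there is a free map on $V(G)$, and $g_0(G)\le N$.
\end{proof}

\section{Random Graphs}\label{sec:random}

Theorem~\ref{thm:sparse} handles sparse random graphs. For dense ones we use a greedy embedding based on the following property.

\begin{lemma}\label{lem:random}
Let $n^{-1/10}\le p\le1/2$, $D=\lfloor(\log n)/(100p^2)\rfloor$ and $s=\lceil\sqrt n\rceil$. With high probability, $G=G(n,p)$ has the following property. Let $U,W_1,\ldots,W_s$ be disjoint vertex sets with $|U|=s$. For each $i$, let $c_i$ be a positive integer weighting of $W_i$ of total weight at most $D$, and let $T_i\subseteq W_i$ satisfy $|T_i|\le2pD$. Then there are $v\in U$ and $i\in[s]$ with
\[
N_G(v)\cap T_i=\varnothing\qquad\text{and}\qquad\sum_{u\in N_G(v)\cap W_i}c_i(u)\le2pD.
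\]
\end{lemma}

\begin{proof}[\bf Proof]
Fix the sets and weights. For given $v$ and $i$, the first condition has probability at least $(1-p)^{2pD}\ge e^{-4p^2D}\ge n^{-1/25}$. Given the first, the second has probability at least $1/2$ by Markov's inequality. These $s^2$ events are independent, so all fail with probability at most $\exp(-n^{24/25}/2)$. Since $|W_i|\le D\le n^{1/5}\log n$, there are only $\exp(O(sD\log n))=\exp(O(n^{7/10}\log^2n))$ choices of sets and weights.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:random}]
Let $G=G(n,p)$. The estimates below on degrees, codegrees and the number of edges hold with high probability by Chernoff's bound. If $p\le n^{-1/2}$, then $\Delta(G)\le2\sqrt n$, and Theorem~\ref{thm:upper} gives $g_0(G)=\Theta(n)$. For larger $p$ we have $m=\Theta(pn^2)$, so the lower bound follows from \eqref{eq:GJS}. For the upper bound we consider two ranges.

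\head{Case 1.} $n^{-1/2}<p\le n^{-1/10}$. All degrees are at most $2pn$, and any two vertices have at most $2pn^{9/10}$ common neighbors. Apply Theorem~\ref{thm:sparse} with $\Delta=2pn$ and $t=n^{1/10}/2$.

\head{Case 2.} $n^{-1/10}<p\le1/2$. Assume that $G$ has the property in Lemma~\ref{lem:random}. Let $N=\lceil1000pn^{3/2}/\sqrt{\log n}\rceil$ and fix $f\in\calF_{N,0}$. On average, a random $8n$-subset of $[N]$ contains at most $N^2(8n/N)^4\le nD$ conflicts. Take a subset attaining this bound. At most $4n$ of its vertices lie in more than $D$ of its conflicts. So there is a set $Y$ of $4n$ vertices, each lying in at most $D$ conflicts inside $Y$. From now on we consider only these conflicts. For a pair $xy$ in $Y$, let $c(xy)$ be the number of pairs conflicting with it. Then $\sum_xc(xy)\le D$ for each $y$.

Greedily choose a set $Y_1\subseteq Y$ of $s$ vertices, no two in a common conflict. Let $Y_2$ consist of the vertices of $Y\setminus Y_1$ that share no conflict with a vertex of $Y_1$. Then $|Y_2|\ge4n-(3D+1)s\ge3n$, and no conflict inside $Y_1\cup Y_2$ meets $Y_1$.

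Starting with $S=\varnothing$, we maintain a free map $\phi:S\to Y_2$ such that
\begin{equation}\label{eq:cost}
\sum_{ab\in E(G[S])}c(\phi_a\phi_b)\le2pD|S|.
\end{equation}
Suppose that $V(G)\setminus S$ contains a set $U$ of size $s$. For $y\in Y_2\setminus\phi(S)$, let $W_y=\{u\in S:c(\phi_uy)>0\}$, with weights $c_y(u)=c(\phi_uy)$. Let $T_y$ be the set of $u\in W_y$ for which $\phi_uy$ conflicts with the image of an edge of $G[S]$. By \eqref{eq:cost}, we have $\sum_y|T_y|\le2pDn$. Hence at least $n$ of these vertices $y$ satisfy $|T_y|\le2pD$.

Each $W_y$ has at most $D$ elements, and each $u$ lies in at most $D$ sets $W_y$. We can therefore choose $s\le n/(D^2+1)$ such vertices $y$ with pairwise disjoint sets $W_y$. Lemma~\ref{lem:random} gives $v\in U$ and one of these $y$ such that placing $v$ at $y$ keeps $\phi$ free and preserves \eqref{eq:cost}.

Continue until fewer than $s$ vertices remain, and map those injectively into $Y_1$. This creates no conflict, so $g_0(G)\le N$.
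\end{proof}

Yang's results identify the largest order of $g_0(G)$ for given $n$ and $m$. Theorem~\ref{thm:random} identifies the smallest.

\begin{corollary}
For $n\le m\le n^2/5$, the minimum of $g_0(G)$ over all graphs with $n$ vertices and $m$ edges is $\Theta(n+m/\sqrt{n\log n})$.
\end{corollary}

\begin{proof}[\bf Proof]
The lower bound is \eqref{eq:GJS}. For the upper bound, take $p=12m/(5n^2)<1/2$. With high probability $G(n,p)$ has at least $m$ edges and satisfies Theorem~\ref{thm:random}. Delete edges until exactly $m$ remain.
\end{proof}

\end{document}
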